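\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\up{\upsilon}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\g{\mathfrak g}
\def\ff{\mathbf f}
\def\nn{\mathbf n}
\def\ba{\mathbf a}
\def\bb{\mathbf b}
\def\bh{\mathbf h}
\def\bj{\mathbf j}
\def\bk{\mathbf k}
\def\sm{\mathsf m}
\def\cL{\mathcal L}
\def\cD{\mathcal D}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cU{\mathcal U}
\def\tK{\widetilde K}
\def\hgt{\operatorname{ht}}
\def\lv{\operatorname{lv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The regular representation of $U_\up(\g)$ in all basic types}
\author{Claude}
\date{Autonomous unpublished manuscript}

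\begin{abstract}
Let $\g$ be a finite dimensional simple Lie algebra or a basic Lie superalgebra. We realise the regular representation of $U_\up(\g)$ by quantum differential operators of order at most two, in variables indexed by the roots of $\g$. This presents $U_\up(\g)$ by a basis and closed formulas for multiplication by the generators, of the kind found by Beilinson, Lusztig and MacPherson for $\mathfrak{gl}_n$. The same formulas cover every type, including $E_8$, the orthosymplectic series, $D(2,1;\al)$, $F(4)$ and $G(3)$. We deduce such presentations for the modified algebras and for the quasi-split $\imath$quantum groups of finite type.
\end{abstract}

\maketitle

\section{Introduction}

Beilinson, Lusztig and MacPherson (BLM) described quantum $\mathfrak{gl}_n$ in \cite{BLM} by a basis $A(\bj)$ and closed formulas for the product of a generator with a basis element. Such presentations were later found for quantum affine $\mathfrak{gl}_n$ \cite{DF} and for $U_\up(\mathfrak{gl}_{m|n})$ \cite{DG}. Du and Zhou \cite{DZ} derived the latter from quantum differential operators on a polynomial superalgebra, and their method was then applied to the queer supergroup \cite{DLZ}. All these algebras are relatives of $\mathfrak{gl}_n$. Flags of types $B$, $C$, $D$ do give a BLM theory, but it describes certain $\imath$quantum groups and not the Drinfeld--Jimbo algebras of those types; see \cite{BKLW,FL,DW}.

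The method of \cite{DZ} is also tied to type $A$. It deforms the linear action of $GL_n$ on the space of matrices, in which the group itself is an open orbit, and no semisimple group has such a representation. Does a quantum group or supergroup of arbitrary finite type nevertheless have a BLM presentation by quantum differential operators? This paper shows that it does.

We number the simple roots so that each new node adds an abelian or a Heisenberg layer of positive roots, and we order each layer by the ratio of height to level. In this order, multiplication by a generator on half of the quantum group is a sum of elementary \emph{moves} of only four kinds (Theorem \ref{half}). For $E_8$, the eight generators need just 172 moves in total. Two copies of the resulting polynomial superalgebra carry a representation of $U_\up(\g)$. Its completion contains a submodule with an explicit basis and explicit actions (Theorem \ref{multi}), and the main theorem (Theorem \ref{main}) identifies this submodule with the regular representation. The modified algebra, an integral form and the quasi-split $\imath$quantum groups are treated in Corollary \ref{forms} and Theorem \ref{iqg}. Apart from type $A$ and small ranks, we know of no earlier presentation of this kind for a Drinfeld--Jimbo quantum group, nor for an orthosymplectic or exceptional supergroup.

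The closest earlier results concern the positive part in the even case. Reineke \cite{Re} computed multiplication by a generator in the Hall algebras of certain Dynkin quivers, which exist in the simply laced types other than $E_8$. Kuniba, Okado and Yamada \cite{KOY} gave the formulas in rank two. They also conjectured an expression in every finite type through the quantum coordinate ring, which was proved in \cite{Sa,Ta}. That expression involves matrix coefficients of the fundamental modules, and it does not cover superalgebras. Our numbering resembles the good enumerations used for crystals in \cite{Li,SST}, which do not exist for $E_8$ and $F_4$.

Several of our tools are known. The factorisation into layers is as in \cite{Ro}, and the slope arguments adapt the theory of convex orders \cite{LS,TW}. The passage from half of the algebra to the whole is an embedding into two Heisenberg doubles in the style of \cite{Ka}; related bases appear in \cite{Br,Wa}, and for $\imath$quantum groups in \cite{KY}. The use of formal series and of a cyclic vector follows \cite{DZ}. What is new is the closed formula, valid in all basic types.

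For $\mathfrak{gl}_{m|n}$, our basis has the same index set as that of \cite{DG,DZ}, but it is a different basis. It is adapted to the form without divided powers. We treat left multiplication only, and we do not treat affine types.

\section{The quantum supergroup $U_\up(\g)$ and differential operators}

Let $\g$ be one of
$$\mathfrak{gl}_{m|n},\quad \mathfrak{osp}_{M|2n},\quad D(2,1;\al),\quad F(4),\quad G(3),\quad G_2,\quad F_4,\quad E_6,\quad E_7,\quad E_8.$$
The classical Lie algebras are the cases $n=0$ and $M=0$. Let $\al_1,\dots,\al_l$ be the simple roots specified below, and let $Q$ be the free abelian group on them. Write $\widehat\nu$ for the parity and $\hgt\nu$ for the height of $\nu\in Q$. Let $\Phi^+$ be the set of positive roots, with the doubles of odd roots removed.

We scale the invariant form so that $(\nu,\nu)\in2\mathbb Z$ on $Q$, and we work over $\Bbbk=\mathbb Q(\up)$. For $D(2,1;\al)$ with $\al\notin\mathbb Q$, we adjoin a second indeterminate $\up^\al$ and allow exponents in $\mathbb Z+\mathbb Z\al$ throughout. Put
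$$\chi(\mu,\nu)=(-1)^{\widehat\mu\widehat\nu}\up^{(\mu,\nu)},\quad \up_\nu=\up^{(\nu,\nu)/2},\quad \eta_\nu=\up_\nu-\up_\nu^{-1},\quad (a)_\nu=\sum_{t=0}^{a-1}\chi(\nu,\nu)^t.$$
If $\be\in\Phi^+$ is isotropic, then $(2)_\be=0$. Otherwise $(a)_\be\neq0$ for all $a>0$. Let
$$\Xi=\{\ba=(a_\be)\in\mathbb N^{\Phi^+}\mid a_\be\leq1\text{ if $\be$ is isotropic}\}.$$
We identify elements of $\mathbb N^{\Phi^+}$ with multisets of roots. Put $|\ba|=\sum a_\be\be$, and let $\widehat\ba$ be the parity of $|\ba|$.

Let ${}'\ff$ be the free algebra on $e_1,\dots,e_l$, graded by $|e_i|=\al_i$. Give its tensor square the product $(x\otimes y)(x'\otimes y')=\chi(|y|,|x'|)xx'\otimes yy'$, and let $\Delta$ be the algebra map with $\Delta(e_i)=e_i\otimes1+1\otimes e_i$. There is a unique symmetric bilinear form with
$$\ip11=1,\qquad \ip{e_i}{e_j}=\delta_{ij},\qquad \ip{xy}{z}=\ip{x\otimes y}{\Delta(z)}.$$
Let $\ff$ be the quotient of ${}'\ff$ by the radical. Both $\Delta$ and the anti-automorphism fixing every $e_i$ descend to $\ff$; see \cite[\S1.2]{Lu}, whose proofs apply to any symmetric $\chi$. We will use the known dimension formula
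\begin{equation}\label{dim}
\dim\ff_\nu=\#\{\ba\in\Xi\mid |\ba|=\nu\}\qquad(\nu\in Q).
\end{equation}
See \cite[33.1.3]{Lu} for Lie algebras and \cite{Ya,CHW,AAY} for superalgebras. These sources also give Serre-type generators for the radical, so the following is the usual definition.

\begin{definition}\label{defU}
Let $Y$ be a lattice with elements $\bh_1,\dots,\bh_l$, and let $Q\to Y^*=\operatorname{Hom}(Y,\mathbb Z)$ be a homomorphism with $\al_j(\bh_i)=(\al_i,\al_j)$. Fix $\xi_1,\dots,\xi_l\in\Bbbk^\times$. The superalgebra $U=U_\up(\g)$ has generators $E_i,F_i$ of parity $\widehat\al_i$ and even generators $K^\bj$ ($\bj\in Y$). With $\tK_i=K^{\bh_i}$, its relations are:
\begin{enumerate}
\item[(U1)] $K^{\mathbf 0}=1$ and $K^\bj K^\bk=K^{\bj+\bk}$;
\item[(U2)] $K^\bj E_i=\up^{\al_i(\bj)}E_iK^\bj$ and $K^\bj F_i=\up^{-\al_i(\bj)}F_iK^\bj$;
\item[(U3)] $E_iF_j-(-1)^{\widehat\al_i\widehat\al_j}F_jE_i=\delta_{ij}\xi_i^{-1}(\tK_i-\tK_i^{-1})$;
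\item[(U4)] $e_i\mapsto E_i$ and $e_i\mapsto F_i$ extend to homomorphisms $x\mapsto x^+$ and $x\mapsto x^-$ from $\ff$ to $U$.
\end{enumerate}
\end{definition}

The $\xi_i$ only normalise the $F_i$; one usually takes $\xi_i=\eta_{\al_i}$ when $\al_i$ is not isotropic. The choice of $Y$ accounts for variants such as $\mathfrak{sl}_{m|n}$ and $\mathfrak{psl}_{n|n}$.

The $r$th \emph{layer} $\Phi_r$ consists of the roots in $\Phi^+$ which involve $\al_r$ and no $\al_s$ with $s>r$. Within this layer, the \emph{level} $\lv\nu$ of a weight $\nu$ is its coefficient of $\al_r$. Let $\Phi_r^1$ be the set of roots of level one in $\Phi_r$. An \emph{edge of colour $i$} is a pair $\be\to\be+\al_i$ in $\Phi_r^1$ with $i<r$. Its \emph{depth} is the largest $k\geq0$ such that $\be,\be-\al_i,\dots,\be-k\al_i$ all lie in $\Phi_r^1$.

We choose and number the simple roots as follows. The $\varepsilon_r$ are the usual coordinates.
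\begin{itemize}
\item For $\mathfrak{gl}_{m|n}$, take $\al_r=\varepsilon_r-\varepsilon_{r+1}$. For $\mathfrak{osp}_{2m+1|2n}$, take $\al_1=\varepsilon_1$ and $\al_r=\varepsilon_r-\varepsilon_{r-1}$ for $r>1$. Every layer is a path of roots of level one.
\item For $\mathfrak{osp}_{2m|2n}$ with $n>0$, list the symplectic coordinates first. Take $\al_1=2\varepsilon_1$ and $\al_r=\varepsilon_r-\varepsilon_{r-1}$ for $r>1$. Each $\Phi_r^1$ is a path, and the remaining roots are $2\varepsilon_r$ for $2\leq r\leq n$.
\item For $D_l$, take $\al_1=\varepsilon_2+\varepsilon_1$ and $\al_r=\varepsilon_r-\varepsilon_{r-1}$ for $r>1$. For type $E$, continue along $D_5\subset E_6\subset E_7\subset E_8$. Each $\Phi_r^1$ is the set of weights of a minuscule (or trivial) module for the preceding Levi subalgebra. The only remaining root is the highest root of $E_8$.
\item For $G_2$, let $\al_1$ be short. Then $\Phi_2^1$ is a path with colours $1,1,1$, and the remaining root is $3\al_1+2\al_2$. For $G(3)$, add the isotropic root $\al_3$ of the distinguished diagram. Then $\Phi_3$ is a path with colours $1,2,1,1,2,1$.
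\item For $D(2,1;\al)$, take the distinguished diagram with $\al_2$ isotropic. Then $\Phi_2$ is a single edge and $\Phi_3$ is a path with colours $2,1,2$.
\item For $F_4$, let $\al_1,\al_2,\al_3$ form $C_3$, numbered as above. Write $abc$ for $a\al_1+b\al_2+c\al_3+\al_4$. Then $\Phi_4$ consists of the highest root and
$$000,\ 100,\ 110,\ 120,\ 111,\ 121,\ 220,\ 122,\ 221,\ 222,\ 231,\ 232,\ 242,\ 342.$$
\item For $F(4)$, take the distinguished diagram. Let $\al_1,\al_2$ form $B_2$, numbered as above, and let $\al_3$ be isotropic. Then $\Phi_3$ is a path with colours $1,2,1$, and in the same notation $\Phi_4$ consists of
$$000,\ 010,\ 110,\ 210,\ 111,\ 220,\ 211,\ 221,\ 321,\ 322.$$
\end{itemize}

\begin{lemma}\label{roots}
{\rm(1)} A layer $\Phi_r$ contains at most one root $\theta$ outside $\Phi_r^1$. If it exists, it is the highest root of the subsystem on $\al_1,\dots,\al_r$, which has type $C_r$, $G_2$, $F_4$ or $E_8$. It has level $2$ and odd height $2h+1$, and $\mu\mapsto\mu':=\theta-\mu$ is an involution of $\Phi_r^1$. Put
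$$M_r=\{\mu\in\Phi_r^1\mid\hgt\mu=h\}.$$
If $\mu\neq\ga$ lie in $M_r$, then $(\mu,\ga)=0$ and $\theta-\mu-\ga$ is a simple root.

{\rm(2)} Two edges of colours $i\neq j$ with the same end point are sides of a square with vertices $\be,\be+\al_i,\be+\al_j,\be+\al_i+\al_j$. After possibly exchanging $i$ and $j$, the root $\al_i$ is even and one of the following holds:
\begin{enumerate}
\item[(a)] $(\al_i,\al_j)=0$, and opposite sides have the same depth;
\item[(b)] $2(\al_i,\al_j)=-(\al_i,\al_i)$, the side $\be\to\be+\al_i$ has depth $1$, and the other three have depth $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The assertions about $\theta$ are read from the list. The highest root is orthogonal to $\al_1,\dots,\al_{r-1}$, and $(\theta,\mu)=(\theta,\theta)/2$ for $\mu\in\Phi_r^1$. Hence $\mu'=-s_\theta\mu$. For distinct $\mu,\ga\in M_r$, neither $\mu+\ga$ nor $\mu-\ga$ is a root, by height, so $(\mu,\ga)=0$. Then $(\ga',\mu)=(\theta,\theta)/2$, so $\ga'-\mu$ is a root. Its height is one.

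(2) For a path there is nothing to prove. In a minuscule layer all depths are $0$, and the common end point pairs to $1$ with both coroots. This forces $(\al_i,\al_j)=0$ and gives (a). For $F_4$, the squares with $\be=120,121$ satisfy (a), and those with $\be=110,221$ satisfy (b). For $F(4)$, the square with $\be=210$ satisfies (a), and that with $\be=110$ satisfies (b). There are no others.
\end{proof}

The set $M_r$ has one element for $C_r$ and $G_2$. It is $\{121,220\}$ for $F_4$, and it has three elements for $E_8$. If $\Phi_r=\Phi_r^1$, we put $M_r=\emptyset$.

Define the \emph{slope} $s(\nu)=\hgt\nu/\lv\nu$, with $s(\nu)=\infty$ if $\nu\neq0$ has level $0$. Order $\Phi^+$ so that $\Phi_l<\dots<\Phi_2<\Phi_1$ and the slope increases weakly along each layer. Ties are broken arbitrarily. Thus $\al_r$ is the least root of $\Phi_r$, and $\theta$ lies between the roots of heights $h$ and $h+1$.

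For an edge $\be\to\be+\al_i$ of depth $k$, put
\begin{equation}\label{cd}
c_{i\be}=\up_{\al_i}^{k}+\up_{\al_i}^{k-2}+\dots+\up_{\al_i}^{-k},\qquad
d_{i\be}=\frac{(k+1)_{\al_i}}{c_{i\be}}\Big(1-\chi(\al_i,\al_i)^k\up^{2(\al_i,\be-k\al_i)}\Big).
\end{equation}
In depth $0$ these are $1$ and $1-\up^{2(\al_i,\be)}$. For $\mu\in M_r$, put $\kappa_\mu=\eta_\theta/\eta_\mu$. A \emph{collision of colour $i$} is a pair $\mu\leq\ga$ in some $M_r$ with $\mu+\ga+\al_i=\theta$. Then $\mu\to\ga'$ is an edge of colour $i$, and we put $\omega=1+\delta_{\mu\ga}\up_\mu^2$.

\begin{definition}\label{moves}
(1) The \emph{moves of colour $i$} are the following pairs $\sm=(S,T)$ of multisets of roots, with constants $c_\sm$ and $d_\sm$. There is one move in the second row for each edge of colour $i$, and one in each of the last two rows for each collision of colour $i$.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
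S&T&c_\sm&d_\sm\\\hline
\emptyset&\{\al_i\}&1&1\\
\{\be\}&\{\be+\al_i\}&c_{i\be}&d_{i\be}\\
\{\mu,\ga\}&\{\theta\}&\kappa_\ga c_{i\mu}&\up^{(\ga,\ga')}\eta_\ga d_{i\mu}/\omega\\
\{\theta\}&\{\mu',\ga'\}&\up^{(\mu,\ga)}\eta_\mu c_{i\mu}/\omega&\up^{(\al_i,\mu')}\kappa_\mu d_{i\mu}
\end{array}$$
Let $\mathsf M_i$ be the set of these moves, and write $\ba\pm\sm=\ba\pm(T-S)$.

(2) For $\sm=(S,T)$ and $\bb\in\mathbb N^{\Phi^+}$, put
$$\phi_\sm(\bb)=\prod_{\delta\in\Phi^+}\chi(\nu_\delta,\delta)^{b_\delta},\qquad\text{where}\quad
\nu_\delta=\sum_{\tau\in T,\ \tau>\delta}\tau-\sum_{\sigma\in S,\ \sigma\geq\delta}\sigma.$$
Let $\binom\ba S=\prod_\be\binom{a_\be}{S_\be}_\be$, where $\binom a0_\be=1$, $\binom a1_\be=(a)_\be$ and $\binom a2_\be=(a)_\be(a-1)_\be/(2)_\be$. The last is needed only for even $\be$. Put
$$C_\sm(\ba)=c_\sm\,\phi_\sm(\ba-S)\binom\ba S,\qquad C^*_\sm(\ba)=d_\sm\,\phi_\sm(\ba-T)\binom\ba T.$$
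These are zero unless $\ba$ contains $S$, respectively $T$.

(3) Let $\cP$ be the superspace with basis the monomials $X^\ba$ ($\ba\in\Xi$), where $X^\ba$ has parity $\widehat\ba$. Define operators on $\cP$ by
\begin{equation}\label{ops}
\cL_iX^\ba=\sum_{\sm\in\mathsf M_i}C_\sm(\ba)X^{\ba+\sm},\qquad
\cD_iX^\ba=\sum_{\sm\in\mathsf M_i}C^*_\sm(\ba)X^{\ba-\sm}.
\end{equation}
Here and below, a term with an index outside $\Xi$ is zero.
\end{definition}

As a space, $\cP$ is a polynomial superalgebra with one variable for each positive root of $\g$; for $\be$ odd and not isotropic, the variable for $2\be$ is written $X_\be^2$. Each summand in \eqref{ops} consists of a quantum derivative in at most two variables, a rescaling of the variables, and multiplication by a monomial.

\begin{example}
(1) For $\mathfrak{gl}_{m|n}$, write $\ba$ as a strictly upper triangular matrix. A move of colour $i$ either adds $1$ to $a_{i,i+1}$ or transfers $1$ from $a_{i+1,t}$ to $a_{i,t}$, where $t>i+1$. These are row operations as in \cite[Theorem 4.1]{DZ}.

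(2) For $G_2$ with $(\al_1,\al_1)=2$, put $\be_k=\al_2+k\al_1$. The order is $\be_0<\be_1<\theta<\be_2<\be_3<\al_1$. There is one move of colour $2$. The six moves of colour $1$ are
$$\emptyset\to\al_1,\quad \be_0\to\be_1,\quad \be_1\to\be_2,\quad \be_2\to\be_3,\quad \be_1\be_1\to\theta,\quad \theta\to\be_2\be_2.$$
Their constants $c_\sm$ are $1$, $1$, $[2]$, $[3]$, $[2][3]$ and $\up^2-1$, where $[a]=(\up^a-\up^{-a})/(\up-\up^{-1})$.

(3) For $E_8$ with $(\al_i,\al_i)=2$, there are $4+6+8+20+36+84=158$ edges, each with $(c_\sm,d_\sm)=(1,1-\up^{-2})$. Each of the three collisions gives two moves, with constants $(1,(1-\up^{-2})^2)$ and $(\up-\up^{-1},\up-\up^{-1})$. Together with the eight moves $\emptyset\to\al_i$, this makes $172$.
\end{example}

\section{The polynomial superalgebra $\cP$ as an $\ff$-module}

In this section we identify $\cP$ with $\ff$ so that $\cL_i$ becomes left multiplication by $e_i$.

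Let $\partial_i$ and $\partial_i'$ be the adjoints of left and right multiplication by $e_i$ on $\ff$. They send $e_j$ to $\delta_{ij}$, and
\begin{equation}\label{leib}
\begin{aligned}
\partial_i(xy)&=\partial_i(x)y+\chi(\al_i,|x|)x\partial_i(y),\\
\partial_i'(xy)&=\chi(\al_i,|y|)\partial_i'(x)y+x\partial_i'(y).
\end{aligned}
\end{equation}
Put $D_i(x)=e_ix-\chi(\al_i,|x|)xe_i$. The $D_i$ generate the braided adjoint action of $\ff$ on itself, so they satisfy every relation that the $e_i$ satisfy. They obey the same Leibniz rule as the $\partial_i$, and a direct calculation gives
\begin{equation}\label{sl2}
\partial_iD_i(x)=\chi(\al_i,\al_i)D_i\partial_i(x)+(1-\up^{2(\al_i,|x|)})x.
\end{equation}

Let $\ff_r$ be the subalgebra generated by $e_1,\dots,e_r$, and put
$$\nn_r=\{x\in\ff_r\mid\partial_i'(x)=0\text{ for all }i<r\}.$$
This is the orthogonal complement of $\sum_{i<r}\ff_re_i$ in $\ff_r$. Hence its part of level $0$ is $\Bbbk$, and $\Delta(\nn_r)\subseteq\ff_r\otimes\nn_r$. By \eqref{leib}, it is a subalgebra containing $e_r$. For $i<r$ it is stable under $D_i$, again by \eqref{leib}, and under $\partial_i$, which commutes with every $\partial_j'$. Moreover,
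\begin{equation}\label{adj}
\ip{D_ix}{y}=\ip{x}{\partial_iy}\qquad(x,y\in\nn_r,\ i<r).
\end{equation}

\begin{lemma}\label{factor}
Multiplication $\nn_r\otimes\ff_{r-1}\to\ff_r$ is an isometric isomorphism, and $\nn_r$ is generated by the elements $D_{i_1}\cdots D_{i_k}(e_r)$ with all $i_t<r$. The dimension of $(\nn_r)_\nu$ is the number of $\ba\in\Xi$ supported on $\Phi_r$ with $|\ba|=\nu$.
\end{lemma}

\begin{proof}
Let $x,x'\in\nn_r$ and $y,y'\in\ff_{r-1}$. In $\ip{x\otimes y}{\Delta(x')\Delta(y')}$, the second tensor factor must have level $0$, so only the term $x'\otimes1$ of $\Delta(x')$ contributes. As $x$ is orthogonal to $\sum_{i<r}\ff_re_i$, only the term $1\otimes y'$ of $\Delta(y')$ contributes. Thus $\ip{xy}{x'y'}=\ip x{x'}\ip y{y'}$.

Let $\nn'\subseteq\nn_r$ be the subalgebra generated by the stated elements. It is stable under $D_i$ for $i<r$. Hence $\nn'\ff_{r-1}$ is a left ideal of $\ff_r$ containing $1$, so it is $\ff_r$. It follows that the form on $\nn_r$ is nondegenerate, that multiplication is bijective, and that $\nn'=\nn_r$. The last assertion follows from \eqref{dim}.
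\end{proof}

In particular, the level one part of $\nn_r$ is a direct sum of lines, one for each $\be\in\Phi_r^1$.

\begin{lemma}\label{levelone}
There are nonzero $X_\be\in(\nn_r)_\be$, for $\be\in\Phi_r^1$, such that $X_{\al_r}=e_r$ and, for every edge $\be\to\be+\al_i$,
$$D_i(X_\be)=c_{i\be}X_{\be+\al_i},\qquad \partial_i(X_{\be+\al_i})=d_{i\be}X_\be.$$
The scalars $N_\be=\ip{X_\be}{X_\be}$ are nonzero and satisfy $c_{i\be}N_{\be+\al_i}=d_{i\be}N_\be$.
\end{lemma}

\begin{proof}
We define the $X_\be$ by induction on height, using the first formula. We must check that two edges with the same end point give the same vector, so consider the square in Lemma \ref{roots}(2).

In case (a), we have $D_iD_j=D_jD_i$, and the claim follows because opposite sides have the same constant.

In case (b), put $x=X_{\be-\al_i}$. Then $D_ix=X_\be$, and $D_jx=0$ because $\be-\al_i+\al_j\notin\Phi_r^1$. The Serre relation gives
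$$D_jD_i^2x=(\up_{\al_i}+\up_{\al_i}^{-1})D_iD_jD_ix.$$
This says $D_jX_{\be+\al_i}=D_iX_{\be+\al_j}$, as required.

By Lemma \ref{factor}, the line $(\nn_r)_\be$ is spanned by the images of the incoming edges. Hence $X_\be\neq0$, and $N_\be\neq0$ by nondegeneracy.

Now let $\be_0,\be_0+\al_i,\dots$ be a maximal string of edges of colour $i$. Put $z=\chi(\al_i,\al_i)$ and $y=\up^{2(\al_i,\be_0)}$. Let $\pi_k$ be the eigenvalue of $\partial_iD_i$ on $X_{\be_0+k\al_i}$. By \eqref{sl2}, we have $\pi_k=z\pi_{k-1}+1-z^{2k}y$, with $\pi_{-1}=0$. Hence $\pi_k=(k+1)_{\al_i}(1-z^ky)$, which gives the second formula. The relation between the norms is \eqref{adj}.
\end{proof}

Call a homogeneous element $x\in\nn_r$ of positive level \emph{stable} if
$$\Delta(x)-x\otimes1-1\otimes x\in\sum_{\nu\neq0,\ s(\nu)>s(|x|)}(\ff_r)_\nu\otimes\ff_r.$$
For $\be\in\Phi_r^1$, the inclusion $\Delta(\nn_r)\subseteq\ff_r\otimes\nn_r$ gives
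\begin{equation}\label{cop}
\Delta(X_\be)\in X_\be\otimes1+\sum_{\ga\in\Phi_r^1}\ff_{r-1}\otimes X_\ga.
\end{equation}
So $X_\be$ is stable.

\begin{lemma}\label{theta}
For $\mu\in M_r$, the element $z_\mu=X_{\mu'}X_\mu-\chi(\mu,\mu')X_\mu X_{\mu'}$ is stable, and
$$\ip{z_\mu}{z_\mu}=\up^{(\mu,\mu')}\eta_\theta N_\mu N_{\mu'}.$$
\end{lemma}

\begin{proof}
The slope of $z_\mu$ is $h+\frac12$. For stability we need only examine the terms of $\Delta(z_\mu)$ whose first factor has level one and height at most $h$. By \eqref{cop}, the only such term of $\Delta(X_\mu X_{\mu'})$ is $X_\mu\otimes X_{\mu'}$, and the only such term of $\Delta(X_{\mu'}X_\mu)$ is $\chi(\mu,\mu')X_\mu\otimes X_{\mu'}$. They cancel in $\Delta(z_\mu)$.

This also gives $\ip{X_\mu X_{\mu'}}{z_\mu}=0$ and $\ip{X_\mu X_{\mu'}}{X_{\mu'}X_\mu}=\chi(\mu,\mu')N_\mu N_{\mu'}$. The component of $\Delta(X_{\mu'}X_\mu)$ of weight $(\mu',\mu)$ is $X_{\mu'}\otimes X_\mu$, with the extra term $\up_\mu^2d_{i\mu}\,e_iX_\mu\otimes X_\mu$ if $\mu'-\mu$ is a simple root $\al_i$. In that case $\ip{X_{\mu'}}{e_iX_\mu}=c_{i\mu}N_{\mu'}$. Therefore
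$$\ip{z_\mu}{z_\mu}=N_\mu N_{\mu'}\big(1-\up^{2(\mu,\mu')}+\up_\mu^2\,p\big),$$
where $p=c_{i\mu}d_{i\mu}$ if $\mu'-\mu=\al_i$, and $p=0$ otherwise. With $w=\up_\mu$, there are three cases:
$$\begin{array}{c|c|c|c}
\mu&\up_\theta&\up^{(\mu,\mu')}&p\\\hline
\text{long, in $F_4$ or $E_8$}&w&w^{-1}&0\\
\text{short, in $C_r$ or $F_4$}&w^2&1&1-w^{-4}\\
\text{in $G_2$}&w^3&w&(1+w^2)(1-w^{-4})
\end{array}$$
In each case the bracket equals $\up^{(\mu,\mu')}\eta_\theta$.
\end{proof}

If $M_r\neq\emptyset$, fix $\mu\in M_r$ and put $X_\theta=\kappa_\mu^{-1}z_\mu$ and $N_\theta=\ip{X_\theta}{X_\theta}\neq0$. For $\ba\in\mathbb N^{\Phi^+}$, we now write $X^\ba$ for the product $\prod_\be X_\be^{a_\be}\in\ff$, taken in increasing order. Let $X_\be^*$ be the adjoint of left multiplication by $X_\be$.

\begin{lemma}\label{orth}
{\rm(1)} If $\be,\ga_1,\dots,\ga_k\in\Phi_r$ and $s(\ga_t)\geq s(\be)$ for all $t$, then
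$$X_\be^*(X_{\ga_1}\cdots X_{\ga_k})=N_\be\sum_{t:\ \ga_t=\be}\chi(\be,\ga_1+\dots+\ga_{t-1})\,X_{\ga_1}\cdots X_{\ga_{t-1}}X_{\ga_{t+1}}\cdots X_{\ga_k}.$$

{\rm(2)} The $X^\ba$ with $\ba\in\Xi$ form an orthogonal basis of $\ff$, and
$$\ip{X^\ba}{X^\ba}=\prod_\be N_\be^{a_\be}(1)_\be(2)_\be\cdots(a_\be)_\be.$$
If $\ba\notin\Xi$, then $X^\ba=0$.
\end{lemma}

\begin{proof}
(1) We must pair $X_\be$ with the first tensor factor of $\Delta(X_{\ga_1})\cdots\Delta(X_{\ga_k})$. A contributing term writes $\be=\nu_1+\dots+\nu_k$. By stability, each $\nu_t$ is $0$, is $\ga_t$, or has slope greater than $s(\ga_t)$. The linear function $\hgt-s(\be)\lv$ is nonnegative on every $\nu_t$ and vanishes on $\be$. Hence each nonzero $\nu_t$ equals $\ga_t$ and has slope $s(\be)$. Roots of $\Phi_r$ with equal slopes have equal levels, since $s(\theta)$ is not an integer. So exactly one $\nu_t$ is nonzero, and then $\ga_t=\be$.

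(2) Let $\ba,\bb\in\mathbb N^{\Phi_r}$, and let $\be$ be the least root occurring in either of them, say in $\ba$. By (1),
$$\ip{X^\ba}{X^\bb}=N_\be(b_\be)_\be\ip{X^{\ba-\{\be\}}}{X^{\bb-\{\be\}}},$$
which is zero if $b_\be=0$. Induction gives orthogonality and the norms within a layer, and Lemma \ref{factor} extends them to all monomials. The norms are nonzero for $\ba\in\Xi$, so these monomials form a basis by \eqref{dim}. Any other monomial is orthogonal to this basis, and hence is zero.
\end{proof}

We will not need all the commutation relations between root vectors. Those between roots of nearby slopes suffice, and they are very simple.

\begin{lemma}\label{comm}
Let $\be<\ga$ lie in $\Phi_r$, with $s(\ga)-s(\be)\leq1$. Then
$$X_\ga X_\be-\chi(\be,\ga)X_\be X_\ga=\begin{cases}\kappa_\be X_\theta,&\text{if $\be\in M_r$ and $\ga=\be'$};\\0,&\text{otherwise.}\end{cases}$$
Moreover, for every $\mu\in M_r$,
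\begin{equation}\label{normtheta}
\kappa_\mu N_\theta=\up^{(\mu,\mu')}\eta_\mu N_\mu N_{\mu'}.
\end{equation}
\end{lemma}

\begin{proof}
Let $z\in\nn_r$ be the left hand side. By Lemma \ref{orth}(1), we have $X_\delta^*z=0$ whenever $s(\delta)\leq s(\be)$ and $\delta\neq\ga$. If $s(\ga)=s(\be)$, then no ordered monomial of weight $\be+\ga$ begins with $X_\ga$, because $\be<\ga$. So $z$ is a combination of ordered monomials all of whose factors have slope greater than $s(\be)$. We compare levels and heights.
\begin{itemize}
\item If $s(\ga)=s(\be)$, there is no such monomial.
\item If $\be$ and $\ga$ have level one and heights $t$ and $t+1$, then a product of two level one factors has height at least $2t+2$. So only $X_\theta$ can occur.
\item If $\be\in M_r$ and $\ga=\theta$, then $z$ has level $3$ and height $3h+1$, whereas the monomials have height at least $3h+2$.
\item If $\be=\theta$, then $z$ has level $3$ and height $3h+2$, whereas the monomials have height at least $3h+3$.
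\end{itemize}
Thus $z=0$ unless $\be\in M_r$ and $\ga=\be'$, in which case $z=z_\be$.

It remains to show that $\kappa_\mu^{-1}z_\mu$ is independent of $\mu\in M_r$. Let $\mu\neq\ga$ lie in $M_r$, with $\mu+\ga+\al_i=\theta$. Since $(\mu,\ga)=0$, the first case gives $X_\mu X_\ga=X_\ga X_\mu$. Applying $D_i$, we obtain $c_{i\mu}z_\ga=c_{i\ga}z_\mu$. For $E_8$, all constants $c$ and $\kappa$ are $1$. For $F_4$ we have $i=3$, and both $c_{3\mu}$ and $\kappa_\mu$ equal $\up_{\al_3}+\up_{\al_3}^{-1}$ at $\mu=121$ and $1$ at $\mu=220$. So $\kappa_\mu z_\ga=\kappa_\ga z_\mu$ in both cases. Now \eqref{normtheta} follows from Lemma \ref{theta}.
\end{proof}

\begin{lemma}\label{Dtheta}
{\rm(1)} Every move $\sm=(S,T)$ satisfies $c_\sm\ip{X^T}{X^T}=d_\sm\ip{X^S}{X^S}$.

{\rm(2)} If $\theta\in\Phi_r$ and $i<r$, then $D_i(X_\theta)=\sum c_\sm X^T$, where the sum is over the moves $\sm=(\{\theta\},T)$ of colour $i$.
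\end{lemma}

\begin{proof}
(1) For an edge this is in Lemma \ref{levelone}. For a collision, we have $(\mu',\ga')=(\mu,\ga)$ and $(\mu',\mu')=(\mu,\mu)$. The monomials attached to $\{\mu,\ga\}$ and $\{\mu',\ga'\}$ therefore have norms $\omega N_\mu N_\ga$ and $\omega N_{\mu'}N_{\ga'}$. Also $c_{i\mu}N_{\ga'}=d_{i\mu}N_\mu$. The identity for the third row of the table now follows from \eqref{normtheta} for $\ga$. That for the fourth row follows from \eqref{normtheta} for $\mu$, together with $(\al_i,\mu')+(\mu,\mu')=(\mu,\ga)$.

(2) The element $D_i(X_\theta)$ is a combination of ordered products $X_\be X_\delta$ with $\be+\delta=\theta+\al_i$. By \eqref{adj},
$$\ip{D_iX_\theta}{X_\be X_\delta}=\ip{X_\theta}{\partial_i(X_\be)X_\delta+\chi(\al_i,\be)X_\be\partial_i(X_\delta)}.$$
The first product on the right is ordered, so it is orthogonal to $X_\theta$. The same holds for the second unless $\hgt\be=\hgt\delta=h+1$. In that case $\{\be,\delta\}=\{\mu',\ga'\}$ for a collision $\mu\leq\ga$ of colour $i$. The vectors $X_{\mu'}$ and $X_{\ga'}$ commute, and Lemma \ref{comm} gives
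$$\ip{D_iX_\theta}{X_{\mu'}X_{\ga'}}=\up^{(\al_i,\mu')}d_{i\mu}\ip{X_\theta}{X_{\mu'}X_\mu}=\up^{(\al_i,\mu')}d_{i\mu}\kappa_\mu N_\theta=d_\sm N_\theta.$$
By (1), the coefficient of $X_{\mu'}X_{\ga'}$ is $c_\sm$.
\end{proof}

\begin{theorem}\label{half}
Identify $\cP$ with $\ff$ by means of the basis $\{X^\ba\}_{\ba\in\Xi}$. Then $\cL_i$ is left multiplication by $e_i$, and $\cD_i=\partial_i$.
\end{theorem}

\begin{proof}
Move $e_i$ to the right through the layers $\Phi_r$ with $r>i$, using $e_ix=D_i(x)+\chi(\al_i,|x|)xe_i$. Since $\al_i$ is the least root of $\Phi_i$, we get
\begin{equation}\label{expand}
\begin{aligned}
e_iX^\ba={}&\Big(\prod_{\delta<\al_i}\chi(\al_i,\delta)^{a_\delta}\Big)X^{\ba+\{\al_i\}}\\
&+\sum_{\be<\al_i}\Big(\prod_{\delta<\be}\chi(\al_i,\delta)^{a_\delta}X_\delta^{a_\delta}\Big)D_i(X_\be^{a_\be})\prod_{\delta>\be}X_\delta^{a_\delta}.
\end{aligned}
\end{equation}
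The first term is the one attached to the move $(\emptyset,\{\al_i\})$. To straighten the others we use the following identity. If $y$ has weight $\nu+\be$ and $yX_\be=\chi(\nu+\be,\be)X_\be y$, then
\begin{equation}\label{geom}
\sum_{t=0}^{a-1}\chi(\nu,\be)^tX_\be^t\,y\,X_\be^{a-1-t}=\chi(\nu,\be)^{a-1}(a)_\be X_\be^{a-1}y.
\end{equation}

\emph{Edges.} Let $\be$ have level one. Its term in \eqref{expand} vanishes unless $\be\to\be+\al_i$ is an edge. In that case $D_i$ replaces one factor $X_\be$ by $c_{i\be}X_{\be+\al_i}$, which must pass the factors $X_\delta$ with $\be\leq\delta<\be+\al_i$. Lemma \ref{comm} applies to all of them. Disregard for the moment the terms in $X_\theta$ that it creates. By \eqref{geom}, we obtain $c_{i\be}(a_\be)_\be X^{\ba+\sm}$ times one scalar for each surviving factor $X_\delta$. This scalar is $\chi(\al_i,\delta)$ if $\delta\leq\be$, it is $\chi(\be+\al_i,\delta)$ if $\be<\delta<\be+\al_i$, and it is $1$ otherwise. In each case it equals $\chi(\nu_\delta,\delta)$. So the coefficient is $C_\sm(\ba)$.

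\emph{Creation of $X_\theta$.} A term in $X_\theta$ is created exactly when $\be=\mu\in M_r$ and the moving vector $X_{\mu+\al_i}=X_{\ga'}$ passes a factor $X_\ga$. This requires $\ga\geq\mu$, so $(\mu,\ga)$ is a collision. By Lemma \ref{comm} and \eqref{geom},
\begin{equation}\label{pass}
X_{\ga'}X_\ga^a=\chi(\ga',\ga)^aX_\ga^aX_{\ga'}+\kappa_\ga\chi(\ga',\ga)^{a-1}(a)_\ga X_\ga^{a-1}X_\theta.
\end{equation}
The new factor $X_\theta$ passes the remaining factors of height $h$ with no further correction. If $\mu<\ga$, the extra term is therefore $\kappa_\ga c_{i\mu}(a_\mu)_\mu(a_\ga)_\ga X^{\ba+\sm}$, where $\sm=(\{\mu,\ga\},\{\theta\})$, times the scalars from the surviving factors.

If $\mu=\ga$, we substitute \eqref{pass} in
$$D_i(X_\mu^a)=c_{i\mu}\sum_{u=0}^{a-1}\chi(\al_i,\mu)^{a-1-u}X_\mu^{a-1-u}X_{\mu'}X_\mu^u.$$
Since $\mu'=\mu+\al_i$, the coefficient of $X_\mu^{a-2}X_\theta$ is
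$$\kappa_\mu c_{i\mu}\chi(\al_i,\mu)^{a-2}\sum_{u=1}^{a-1}\chi(\mu,\mu)^{u-1}(u)_\mu=\kappa_\mu c_{i\mu}\chi(\al_i,\mu)^{a-2}\binom a2_\mu.$$
In both cases a surviving factor $X_\delta$ contributes $\chi(\nu,\delta)$. Here $\nu$ is $\al_i$ for $\delta\leq\mu$, it is $\ga'$ for $\mu<\delta\leq\ga$, it is $\theta$ for $\ga<\delta<\theta$, and it is $0$ otherwise. Again $\nu=\nu_\delta$, so the coefficient is $C_\sm(\ba)$.

\emph{Removal of $X_\theta$.} Let $\be=\theta$. By Lemma \ref{Dtheta}(2), one factor $X_\theta$ is replaced by a sum of terms $c_\sm X_{\mu'}X_{\ga'}$. Both new factors have height $h+1$. They pass $X_\theta$ and the other factors of height $h+1$ with no correction. By \eqref{geom}, each term contributes $c_\sm(a_\theta)_\theta X^{\ba+\sm}$ times the scalars from the surviving factors. A surviving $X_\delta$ contributes $\chi(\al_i,\delta)$ if $\delta\leq\theta$. If $\delta>\theta$, it contributes $\chi(\tau,\delta)$ for each $\tau\in T$ with $\tau>\delta$. The coefficient is once more $C_\sm(\ba)$.

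This proves $e_iX^\ba=\cL_iX^\ba$.

Finally, $\partial_i$ is the adjoint of $\cL_i$. Write $\|\ba\|=\ip{X^\ba}{X^\ba}$. By Lemma \ref{orth}(2), we have $\|\bb+S\|=\|\bb\|\,\|S\|\binom{\bb+S}{S}$, and likewise for $T$. Lemma \ref{Dtheta}(1) then gives
$$C_\sm(\bb+S)\,\|\bb+T\|=C^*_\sm(\bb+T)\,\|\bb+S\|.$$
Hence the adjoint of $\cL_i$ is $\cD_i$.
\end{proof}

\begin{corollary}\label{boson}
The $\cL_i$ satisfy the relations of $\ff$, and so do the $\cD_i$. Moreover,
$$\cD_i\cL_j-\chi(\al_i,\al_j)\cL_j\cD_i=\delta_{ij}.$$
\end{corollary}

\begin{proof}
The first assertion is clear. The second follows by taking adjoints, since the relations of $\ff$ are stable under reversal of words. The last is \eqref{leib}.
\end{proof}

\section{The formal series module $\widetilde\cS$}

Let $\Bbbk[Y^*]$ be the group algebra of $Y^*$, with even basis $Z^\lambda$, and put
$$\cS=\cP\otimes\cP\otimes\Bbbk[Y^*].$$
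For $A=(\ba,\bb)\in\Xi\times\Xi$ and $\lambda\in Y^*$, write $[A,\lambda]=X^\ba\otimes X^\bb\otimes Z^\lambda$. One may think of $A$ as a function on the positive and negative roots. For $\mathfrak{gl}_{m|n}$, it is a matrix with zero diagonal. Define operators on $\cS$, with the usual sign rule for tensor products, by
$$\begin{aligned}
\cL_i^+&=\cL_i\otimes1\otimes Z^{\al_i},&\cD_i^+&=\cD_i\otimes1\otimes Z^{-\al_i},\\
\cL_i^-&=1\otimes\cL_i\otimes Z^{-\al_i},\qquad&\cD_i^-&=1\otimes\cD_i\otimes Z^{\al_i}.
\end{aligned}$$

\begin{lemma}\label{module}
The superspace $\cS$ is a $U$-supermodule with $K^\bj[A,\lambda]=\up^{\lambda(\bj)}[A,\lambda]$ and
$$E_i=\cL_i^++\xi_i^{-1}\tK_i\cD_i^-,\qquad F_i=\cL_i^-+(-1)^{\widehat\al_i}\xi_i^{-1}\tK_i^{-1}\cD_i^+.$$
\end{lemma}

\begin{proof}
Relations (U1) and (U2) are clear. Operators with superscript $+$ supercommute with those with superscript $-$. Using this and Corollary \ref{boson}, we find the supercommutators
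$$\begin{aligned}
[\cL_i^+,\cL_j^-]&=0,&[\tK_i\cD_i^-,\cL_j^-]&=\delta_{ij}\tK_i,\\
[\tK_i\cD_i^-,\tK_j^{-1}\cD_j^+]&=0,\qquad&[\cL_i^+,\tK_j^{-1}\cD_j^+]&=-(-1)^{\widehat\al_i}\delta_{ij}\tK_i^{-1}.
\end{aligned}$$
These give (U3).

For (U4), put $P_i=\xi_i^{-1}\tK_i\cD_i^-$. A product $P_{i_1}\cdots P_{i_k}$ equals $\cD_{i_1}^-\cdots\cD_{i_k}^-$ times an operator depending only on $\al_{i_1}+\dots+\al_{i_k}$, because the form on $Q$ is symmetric. So the $P_i$ satisfy the relations of $\ff$, as do the $\cL_i^+$. Also $P_i\cL_j^+=\chi(\al_i,\al_j)\cL_j^+P_i$. Hence $e_i\otimes1\mapsto\cL_i^+$ and $1\otimes e_i\mapsto P_i$ define a representation of the twisted algebra $\ff\otimes\ff$. Its composite with $\Delta$ sends $e_i$ to $E_i$. The proof for the $F_i$ is the same.
\end{proof}

The action extends termwise to the space $\widetilde\cS=\prod_{\lambda\in Y^*}\cP\otimes\cP\otimes Z^\lambda$ of formal series. For $A\in\Xi\times\Xi$ and $\bj\in Y$, put
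$$A(\bj)=\sum_{\lambda\in Y^*}\up^{\lambda(\bj)}[A,\lambda]\in\widetilde\cS.$$
Let $\cU$ be the span of these series.

\begin{theorem}\label{multi}
The space $\cU$ is a $U$-subsupermodule of $\widetilde\cS$ with basis $\{A(\bj)\mid A\in\Xi\times\Xi,\ \bj\in Y\}$. For $A=(\ba,\bb)$, we have $K^\bk\cdot A(\bj)=A(\bj+\bk)$ and
\begin{align}
E_i\cdot A(\bj)=\up^{-\al_i(\bj)}\sum_{\sm\in\mathsf M_i}\Big(&C_\sm(\ba)\,(\ba+\sm,\bb)(\bj)\notag\\
&+\frac{(-1)^{\widehat\al_i\widehat\ba}}{\xi_i}\,C^*_\sm(\bb)\,(\ba,\bb-\sm)(\bj+\bh_i)\Big),\label{Eformula}\\
F_i\cdot A(\bj)=\up^{\al_i(\bj)}\sum_{\sm\in\mathsf M_i}\Big(&(-1)^{\widehat\al_i\widehat\ba}C_\sm(\bb)\,(\ba,\bb+\sm)(\bj)\notag\\
&+\frac{(-1)^{\widehat\al_i}}{\xi_i}\,C^*_\sm(\ba)\,(\ba-\sm,\bb)(\bj-\bh_i)\Big).\label{Fformula}
\end{align}
\end{theorem}

\begin{proof}
The characters $\lambda\mapsto\up^{\lambda(\bj)}$ of $Y^*$ are distinct, so the $A(\bj)$ are linearly independent. The formula for $K^\bk$ is immediate. By Lemma \ref{module} and \eqref{ops}, the element $E_i[A,\lambda]$ is the sum over $\sm\in\mathsf M_i$ of
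$$C_\sm(\ba)[(\ba+\sm,\bb),\lambda+\al_i]+(-1)^{\widehat\al_i\widehat\ba}\xi_i^{-1}\up^{(\lambda+\al_i)(\bh_i)}C_\sm^*(\bb)[(\ba,\bb-\sm),\lambda+\al_i].$$
Multiply by $\up^{\lambda(\bj)}$, sum over $\lambda$, and replace $\lambda$ by $\lambda-\al_i$. This gives \eqref{Eformula}. The proof of \eqref{Fformula} is the same.
\end{proof}

\section{The main result}

For $A=(\ba,\bb)$, put $\hgt A=\hgt|\ba|+\hgt|\bb|$. By ``lower terms'' we mean a combination of basis elements whose indices have smaller height than that of the leading term. Let $O=(\mathbf 0,\mathbf 0)$.

\begin{theorem}\label{main}
Let $\g$ be any of the Lie algebras and superalgebras of Section 2. The map
$$U_\up(\g)\longrightarrow\cU,\qquad u\longmapsto u\cdot O(\mathbf 0),$$
is an isomorphism from the left regular representation onto $\cU$.
\end{theorem}

\begin{proof}
By the defining relations, $U$ is spanned by the elements $K^\bj(X^\ba)^+(X^\bb)^-$ with $\ba,\bb\in\Xi$ and $\bj\in Y$. In Lemma \ref{module}, the summands $\cL_i^\pm$ raise the height by one, and the other summands lower it by one. By Theorem \ref{half}, the $\cL_i^\pm$ act by left multiplication on the two copies of $\ff$. Hence
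\begin{equation}\label{tri}
K^\bj(X^\ba)^+(X^\bb)^-\cdot O(\mathbf 0)=(\ba,\bb)(\bj)+(\text{lower terms}).
\end{equation}
So the map sends a spanning family of $U$ to a basis of $\cU$, and it is bijective.
\end{proof}

We transport the basis of $\cU$ to $U$ and keep the same notation.

\begin{corollary}\label{present}
The superalgebra $U_\up(\g)$ has a basis $\{A(\bj)\mid A\in\Xi\times\Xi,\ \bj\in Y\}$ with
$$E_i=(\{\al_i\},\mathbf 0)(\mathbf 0),\qquad F_i=(\mathbf 0,\{\al_i\})(\mathbf 0),\qquad K^\bj=O(\bj).$$
The products of the generators with the basis elements are given by the formulas of Theorem \ref{multi}.
\end{corollary}

\begin{proof}
The generators send $O(\mathbf 0)$ to the stated elements, and the isomorphism in Theorem \ref{main} is $U$-linear.
\end{proof}

Recall that the modified algebra is $\dot U=\bigoplus_{\lambda\in Y^*}U1_\lambda$, where $U1_\lambda$ is the quotient of $U$ by the left ideal generated by all $K^\bj-\up^{\lambda(\bj)}$.

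\begin{corollary}\label{forms}
{\rm(1)} The map $u1_\lambda\mapsto u\cdot[O,\lambda]$ is an isomorphism of $U$-modules $\dot U\to\cS$. Thus $\dot U$ has a basis $[A,\lambda]$ on which the generators act as in Lemma \ref{module}.

{\rm(2)} Let $\mathcal A\subset\Bbbk$ be a subring containing all powers of $\up$, the $\xi_i^{\pm1}$, and the inverses of the constants $c_{i\be}$, $\kappa_\mu$ and $\omega$. Then the $A(\bj)$ form an $\mathcal A$-basis of the $\mathcal A$-subalgebra of $U$ generated by the $E_i$, $F_i$ and $K^\bj$.
\end{corollary}

\begin{proof}
(1) The elements $(X^\ba)^+(X^\bb)^-1_\lambda$ span $\dot U$. As in \eqref{tri}, their images are $[(\ba,\bb),\lambda+|\ba|-|\bb|]$ plus lower terms.

(2) All coefficients in Theorem \ref{multi} lie in $\mathcal A$. So the $\mathcal A$-span of the basis contains the subalgebra. Conversely, each $X_\be$ is by construction a polynomial over $\mathcal A$ in the $e_i$. Hence the subalgebra contains every $K^\bj(X^\ba)^+(X^\bb)^-$, and the lower terms in \eqref{tri} have coefficients in $\mathcal A$. By induction on height, it contains every $A(\bj)$.
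\end{proof}

For a simple Lie algebra with short roots of square length $2$ and $\xi_i=\eta_{\al_i}$, one may take $\mathcal A=\mathbb Z[\up^{\pm1},(\up^4-1)^{-1},(\up^6-1)^{-1}]$. The presentation can then be specialised to any field and any nonzero parameter $q$ with $q^4\neq1$ and $q^6\neq1$.

Finally, let $\g$ be a simple Lie algebra and let $Y=\bigoplus_i\mathbb Z\bh_i$. Let $\tau$ be an involution of the Dynkin diagram, possibly the identity, and put $Y^\imath=\sum_i\mathbb Z(\bh_{\tau i}-\bh_i)$. Choose $\varsigma_i\in\Bbbk^\times$ with $\varsigma_i=\varsigma_{\tau i}$ whenever $(\al_i,\al_{\tau i})=0$, and take $\xi_i=\eta_{\al_i}$. The \emph{quasi-split $\imath$quantum group} $U^\imath$ is the subalgebra of $U$ generated by
$$B_i=F_i+\varsigma_i\tK_i^{-1}E_{\tau i}\quad(1\leq i\leq l),\qquad K^\bj\quad(\bj\in Y^\imath).$$
We use the following result of Letzter and Kolb \cite[Proposition 6.2]{Ko}. If a set of words $e_{i_1}\cdots e_{i_k}$ is a basis of $\ff$, then the corresponding elements $K^\bj B_{i_1}\cdots B_{i_k}$, with $\bj\in Y^\imath$, form a basis of $U^\imath$.

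\begin{theorem}\label{iqg}
The algebra $U^\imath$ has a basis $\{\bb(\bj)\mid\bb\in\Xi,\ \bj\in Y^\imath\}$ with $\mathbf 0(\mathbf 0)=1$, such that $K^\bk\,\bb(\bj)=\bb(\bj+\bk)$ and
$$\begin{aligned}
B_i\,\bb(\bj)=\up^{\al_i(\bj)}\Big(&\sum_{\sm\in\mathsf M_i}C_\sm(\bb)\,(\bb+\sm)(\bj)\\
&+\frac{\varsigma_i}{\xi_i}\sum_{\sm\in\mathsf M_{\tau i}}C_\sm^*(\bb)\,(\bb-\sm)(\bj+\bh_{\tau i}-\bh_i)\Big).
\end{aligned}$$
\end{theorem}

\begin{proof}
Grade $Y$ by $\deg\bh_i=1$. Let $\cU_{\leq0}$ and $\cU_{<0}$ be the spans of the $A(\bj)$ with $\deg\bj\leq0$ and $\deg\bj<0$, respectively. By \eqref{Eformula} and \eqref{Fformula}, the product $B_i\cdot A(\bj)$ consists of four sums. The two that change $\ba$ replace $\bj$ by $\bj-\bh_i$. The other two preserve $\deg\bj$. Hence $\cU_{\leq0}/\cU_{<0}$ is a $U^\imath$-module.

Let $\bb(\bj)$ be the class of $(\mathbf 0,\bb)(\bj)$, for $\bj\in Y^\imath$. These classes are linearly independent. They obey the stated formulas, because $\al_{\tau i}(\bj)=-\al_i(\bj)$ and $\xi_{\tau i}=\xi_i$. So they span a submodule.

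By Theorem \ref{half}, the leading term of $K^\bj B_{i_1}\cdots B_{i_k}\cdot\mathbf 0(\mathbf 0)$ is $\sum_\bb p_\bb\,\bb(\bj)$, where $e_{i_1}\cdots e_{i_k}=\sum_\bb p_\bb X^\bb$. The map $u\mapsto u\cdot\mathbf 0(\mathbf 0)$ therefore sends the basis of $U^\imath$ quoted above to a basis of this submodule. So it is an isomorphism, and the theorem follows.
\end{proof}

\end{document}
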